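\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\R}{\mathbb R}

\title{Ground states of the spherical ferromagnet with easy-normal anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimizers of
\[
E_\kappa(u)=\int_{\Sp}\bigl(|\nabla u|^2+\kappa(1-(u\cdot x)^2)\bigr)\,dw,\qquad u:\Sp\to\Sp .
\]
They were known for $\kappa\ge4$, where they are the two normal fields. We prove that the normal fields are minimizers exactly when $\kappa\ge\kappa_c$, where $3.375<\kappa_c<3.617$, and that the transition at $\kappa_c$ is discontinuous. For $0<\kappa\le\frac{12}5$ we prove that the minimizer is unique up to rotation and is the axially symmetric onion state. The proofs rest on two moment identities and a Poincar\'e inequality under a center-of-mass condition. The classification is not complete: for $\frac{12}5<\kappa\le\kappa_c$ we identify the minimizers only among antipodally even maps.
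\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The spherical ferromagnet}
For $\kappa>0$ and $u\in H^1(\Sp;\Sp)$, let
\[
E_\kappa(u):=\int_{\Sp}|\nabla u|^2\,dw+\kappa\int_{\Sp}\bigl(1-(u\cdot x)^2\bigr)\,dw,
\]
where $dw$ is the rotation invariant probability measure on $\Sp$. This is the micromagnetic energy of a thin spherical shell whose easy axis is the normal direction; see \cite{DSZ,Kr,MS}. It is invariant under the rotations
\[
u^R(x):=Ru(R^{-1}x),\qquad R\in SO(3).
\]
Its critical points solve
\begin{equation}\label{EL}
-\Delta u=\lambda u+\kappa(u\cdot x)x,\qquad \lambda=|\nabla u|^2-\kappa(u\cdot x)^2 .
\end{equation}

The normal fields $\pm n$, where $n(x)=x$, solve \eqref{EL} and have energy $2$. Di Fratta, Slastikov and Zarnescu deduced the following from a sharp Poincar\'e inequality for $\R^3$-valued fields.

\begin{othertheorem}[\cite{DSZ}]\label{A}
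For $\kappa\ge4$, the normal fields are the only minimizers of $E_\kappa$.
\end{othertheorem}

For $0<\kappa<4$, the optimizers of their inequality do not have constant length, and the problem of finding the minimizers was left open. A constant map has energy $\frac23\kappa$, so the normal fields are not minimizers when $\kappa<3$.

The expected competitor is the \emph{onion state}. Let $(\theta,\varphi)$ be spherical coordinates, and write
\[
z=x_3=\cos\theta,\qquad s=\sin\theta,\qquad e_r=(\cos\varphi,\sin\varphi,0),\qquad e_\varphi=e_3\times e_r .
\]
For $0<\kappa\le4$, the onion state is
\begin{equation}\label{onion}
m_\kappa=\sin\Theta\,e_r+\cos\Theta\,e_3,\qquad \Theta(\pi-\theta)=-\Theta(\theta),
\end{equation}
where $\Theta$ is the unique solution (see Lemma \ref{profile}) of
\begin{equation}\label{ODE}
\begin{cases}
-\Theta''-\cot\theta\,\Theta'+\dfrac{\sin2\Theta}{2s^2}=\dfrac\kappa2\sin2(\theta-\Theta),\quad 0\le\Theta\le\theta&\text{in }(0,\frac\pi2),\\[2mm]
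\Theta(0)=\Theta(\frac\pi2)=0 .
\end{cases}
\end{equation}
It has degree zero, and it is \emph{even}, meaning that $m_\kappa(-x)=m_\kappa(x)$. Numerical work on spherical shells \cite{Kr,Sl} suggests the following picture.

\begin{conjecture}\label{conj}
There is $\kappa_c$ such that the minimizers of $E_\kappa$ are the rotations of $m_\kappa$ for $\kappa<\kappa_c$, and the normal fields for $\kappa>\kappa_c$.
\end{conjecture}

Skyrmionic solutions of \eqref{EL} were constructed by Melcher and Sakellaris \cite{MS}. A criterion for axial symmetry, in terms of the averages of a minimizer over parallels, is given in \cite{DSZ2}. As far as we know, the minimizers have not been identified for any $\kappa\in(0,4)$.

Our first result locates the transition. In particular, the value $4$ in Theorem \ref{A} is not optimal.

\begin{theorem}\label{transition}
There is a number $\kappa_c$ with
\[
\frac{27}8<\kappa_c<\frac{217}{60}
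\]
and the following properties.
\begin{enumerate}
\item If $\kappa>\kappa_c$, the normal fields are the only minimizers of $E_\kappa$.
\item If $0<\kappa<\kappa_c$, every minimizer has degree zero.
\item If $\kappa=\kappa_c$, the normal fields are minimizers, and there is also a minimizer of degree zero.
\end{enumerate}
\end{theorem}

Our second result identifies the ground state, with no symmetry assumption.

\begin{theorem}\label{main}
Let $0<\kappa\le\frac{12}5$. Then $E_\kappa(u)\ge E_\kappa(m_\kappa)$ for all $u\in H^1(\Sp;\Sp)$. Equality holds if and only if $u=m_\kappa^R$ for some $R\in SO(3)$.
\end{theorem}

For larger $\kappa$ we have the following.

\begin{theorem}\label{even}
Let $0<\kappa\le4$.
\begin{enumerate}
\item The minimizers of $E_\kappa$ among even maps are exactly the rotations of $m_\kappa$.
\item The second variation of $E_\kappa$ at $m_\kappa$ is positive in every nonzero smooth axially symmetric tangent direction, even or not.
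\end{enumerate}
\end{theorem}

\begin{remark}
These results fall short of Conjecture \ref{conj}. They prove it for $\kappa\le\frac{12}5$ and for $\kappa>\kappa_c$. For $\frac{12}5<\kappa<\kappa_c$, Theorem \ref{even} reduces it to the statement that minimizers are even, which we do not prove.
\end{remark}

The proof of Theorem \ref{transition} starts from the spectral decomposition used in \cite{DSZ} and adds two consequences of the constraint $|u|=1$. For Theorem \ref{main} we factor out the positive component of $m_\kappa$, as is done for Ginzburg--Landau functionals in \cite{INSZ}. The resulting quadratic form is indefinite. We remove its negative directions by a center-of-mass normalization of the kind introduced by Hersch \cite{He}. The proof of Theorem \ref{even}(2) uses the derivative of $m_\kappa$ along a conformal vector field, corrected by a term of lower order. Test functions of this type are used in \cite{GLWY} to study stable critical points of Beckner's functional.

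\subsection{Outline of the paper}
Section \ref{prelim} contains the spectral decomposition and pointwise bounds for the onion state. In Section \ref{normal} we show that the normal fields are the only minimizers at $\kappa=\frac{217}{60}$. Section \ref{poincare} proves the Poincar\'e inequality. The main theorems are proved in Section \ref{proofs}, except for Theorem \ref{even}(2), which is proved in Appendix \ref{stab}.

\section{Preliminaries}\label{prelim}

All integrals are over $\Sp$ with respect to $dw$ unless stated otherwise, and $\|\cdot\|$ is the $L^2$ norm. For functions of $z$ we have $\int f=\frac12\int_{-1}^1f\,dz$. A field $\phi$ is \emph{axially symmetric} if $\phi^R=\phi$ for all rotations $R$ about $e_3$.

\subsection{Existence and degree}
Minimizers of $E_\kappa$ exist by the direct method, because $H^1\subset L^2$ is compact. The degree is continuous on $H^1(\Sp;\Sp)$, and the pointwise bound $|\nabla u|^2\ge2|\operatorname{Jac}u|$ gives
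\begin{equation}\label{deg}
\int|\nabla u|^2\ge2|\deg u| .
\end{equation}

\subsection{The spectrum}
For $\phi\in H^1(\Sp;\R^3)$, put
\[
H_\kappa[\phi]:=\int|\nabla\phi|^2-\kappa(\phi\cdot x)^2 .
\]
Thus $E_\kappa(u)=\kappa+H_\kappa[u]$ when $|u|=1$. Even and odd fields are orthogonal for $H_\kappa$.

\begin{lemma}\label{spec}
The eigenvalues of $H_\kappa$ are the following.
\begin{enumerate}
\item The number $2-\kappa$, with eigenfield $n$.
\item For $\ell\ge1$, the number $\ell(\ell+1)$, with eigenfields of parity $(-1)^\ell$.
\item For $\ell\ge1$, the two roots of
\[
\chi_\ell(\mu):=\mu^2-(2\ell^2+2\ell+2-\kappa)\mu+\ell(\ell+1)\bigl((\ell-1)(\ell+2)-\kappa\bigr).
\]
Each has $2\ell+1$ eigenfields, of parity $(-1)^{\ell+1}$, and is at least $\ell(\ell-1)-\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the decomposition into vector spherical harmonics used in \cite{DSZ}. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell\ge1$, let $DY$ be its Euclidean gradient, and set
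\[
T=x\times DY,\qquad U=DY,\qquad Z=(2\ell+1)Yx-DY .
\]
Together with $n$, these fields span a dense subspace of $H^1$. Their components are spherical harmonics of degrees $\ell$, $\ell-1$ and $\ell+1$, respectively. If $\|Y\|=1$, then
\begin{gather*}
T\cdot x=0,\qquad U\cdot x=\ell Y,\qquad Z\cdot x=(\ell+1)Y,\\
\|U\|^2=\ell(2\ell+1),\qquad \|Z\|^2=(\ell+1)(2\ell+1).
\end{gather*}
So $T$ is an eigenfield. On the invariant plane spanned by $U$ and $Z$, the form has the matrix
\[
\operatorname{diag}\bigl(\ell(\ell-1),(\ell+1)(\ell+2)\bigr)-\kappa\,\omega\omega^T,\qquad
\omega=\Bigl(\sqrt{\tfrac{\ell}{2\ell+1}},\sqrt{\tfrac{\ell+1}{2\ell+1}}\Bigr)^T .
\]
Its characteristic polynomial is $\chi_\ell$, and the lower bound follows from $|\omega|=1$.
\end{proof}

\subsection{The onion state}

\begin{lemma}\label{profile}
For $0<\kappa\le4$, problem \eqref{ODE} has a unique solution, and $m_\kappa$ is a smooth solution of \eqref{EL}. On $(0,\frac\pi2)$,
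\begin{equation}\label{barrier}
0<\Theta\le sz\Bigl(\frac34+\frac5{16}s^2\Bigr),\qquad\text{and}\qquad
\Theta\le sz\Bigl(\frac25+\frac1{10}s^2\Bigr)\ \text{ if }\kappa\le\frac{12}5 .
\end{equation}
In particular,
\begin{equation}\label{hbound}
\cos^2\Theta>0.77,\qquad\text{and}\qquad \cos^2\Theta>0.945\ \text{ if }\kappa\le\tfrac{12}5 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal D=-\Delta+s^{-2}$, so that $-\Delta(fe_r)=(\mathcal Df)e_r$ for $f=f(\theta)$. We have
\[
\mathcal D(sz)=6sz,\qquad \mathcal D(s^3z)=20s^3z-8sz .
\]
In particular, the first Dirichlet eigenvalue of $\mathcal D$ on the upper hemisphere is $6$. Equation \eqref{ODE} reads
\[
\mathcal D\Theta=g(\theta,\Theta):=\frac{\Theta-\frac12\sin2\Theta}{s^2}+\frac\kappa2\sin2(\theta-\Theta).
\]
On the set $0\le\Theta\le\theta\le\frac\pi2$, the function $g$ is bounded and nondecreasing in $\kappa$, and
\[
-4\le\partial_\Theta g=\frac{2\sin^2\Theta}{s^2}-\kappa\cos2(\theta-\Theta)<6 .
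\]
Testing the equation for the difference of two solutions against that difference proves uniqueness.

Zero is a subsolution. To find supersolutions, put $y=s^2$ and $\Theta_+=sz\,p$, where $p=a_0+a_1y$ with $0<a_1\le a_0/2$ and $a_0<1$. Then $zp\le(1-\frac y2)p\le a_0$, so $0\le\Theta_+\le\theta$. We use
\[
\tfrac12\sin2(\theta-\Theta)=sz\cos2\Theta+(2y-1)\tfrac12\sin2\Theta,\qquad
0\le\Theta-\tfrac12\sin2\Theta\le\tfrac23\Theta^3,
\]
together with $y(1-2y)\le\frac18$ and $\kappa\le4$. They give
\[
\frac{\mathcal D\Theta_+-g(\theta,\Theta_+)}{sz}\ge 6a_0-8a_1+20a_1y-\kappa\bigl(1+(2y-1)p\bigr)-(1-y)p^3 .
\]
For $(\kappa,a_0,a_1)=(4,\frac34,\frac5{16})$ and $(\frac{12}5,\frac25,\frac1{10})$, the right side equals, respectively,
\[
(1-y)\bigl(1+\tfrac52y-p^3\bigr)\qquad\text{and}\qquad(1-y)\bigl(\tfrac4{25}+\tfrac{12}{25}y-p^3\bigr).
\]
In each case the second factor is concave in $y$ and positive at $y=0$ and $y=1$. Hence these functions are supersolutions, also for all smaller $\kappa$.

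Monotone iteration with the operator $\mathcal D+4$ now gives a solution between $0$ and $\Theta_+$. It is positive by the strong maximum principle. Since $g$ is bounded, the field $\Theta e_r$, extended by \eqref{onion}, lies in $W^{2,r}(\Sp)$ for all $r<\infty$. Thus $m_\kappa$ is a $C^1$ solution of \eqref{EL}, and it is smooth by elliptic regularity.

Finally, \eqref{hbound} follows from $\cos^2\Theta\ge1-\Theta^2$, $sz\le\frac12$ and $s^3z<0.325$.
\end{proof}

\section{Moment estimates and minimality of the normal fields}\label{normal}

\begin{proposition}\label{upper}
Let $\kappa=\frac{217}{60}$. If $E_\kappa(u)\le2$, then $u=\pm n$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Spectral estimate.} The eigenvalue of $n$ is $\mu_0=-\frac{97}{60}$. The roots of $\chi_1$ are $-\frac74$ and $\frac{62}{15}$. The identity $-\Delta(zx)=6zx-2e_3$ shows that the eigenspace of $-\frac74$ is
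\[
\mathcal V=\{e+\tfrac78(e\cdot x)x:\ e\in\R^3\}.
\]
One checks that $\chi_2(\frac{13}{60})>0$ and $\chi_3(\frac{62}{15})>0$, and both points lie to the left of the vertex of the corresponding parabola. By Lemma \ref{spec}, the eigenvalues of $H_\kappa$ are therefore at least $\frac{13}{60}$ on odd fields orthogonal to $n$. They are at least $\frac{62}{15}$ on even fields orthogonal to $\mathcal V$.

After a rotation, the projection of $u$ onto $\mathcal V$ is $\alpha v$, where $\alpha\ge0$ and
\[
v=\sqrt{\tfrac{192}{353}}\,\bigl(e_3+\tfrac78zx\bigr),\qquad |v|^2=\frac{192+483z^2}{353},\qquad\|v\|=1 .
\]
The hypothesis says that $H_\kappa[u]\le\mu_0\|u\|^2$. If $\alpha=0$, this forces $u$ to be a multiple of $n$, and we are done.

Suppose that $\alpha>0$, and write
\[
\alpha^{-1}u=(v+r_e)+(\beta n+r_o),
\]
where $r_e\perp\mathcal V$ is even and $r_o\perp n$ is odd. With $a=\|r_e\|$ and $b=\|r_o\|$, the hypothesis gives
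\begin{equation}\label{budget}
\frac{23}4a^2+\frac{11}6b^2\le\frac2{15},\qquad\text{and hence}\quad a<0.1523 .
\end{equation}

\textbf{Step 2: The first moment.} Since $|u|$ is constant, the even and odd parts of $u$ are pointwise orthogonal. Multiplying this relation by $z$ and integrating gives
\[
\beta I_1+\int zv\cdot r_o+\beta\int zn\cdot r_e+\int z\,r_e\cdot r_o=0,\qquad I_1:=\int zv\cdot n .
\]
We compute
\[
I_1=\sqrt{\tfrac{75}{353}}>0.4609,\qquad \|zv\|^2=\tfrac{803}{1765},\qquad\|zn\|^2=\tfrac13 .
\]
Since $r_o\perp n$ and $r_e\perp v$,
\begin{align*}
\Bigl|\int zv\cdot r_o\Bigr|&\le b\sqrt{\|zv\|^2-I_1^2}\le0.4925\,b,\\
\Bigl|\int zn\cdot r_e\Bigr|&\le a\sqrt{\|zn\|^2-I_1^2}\le0.3477\,a .
\end{align*}
Therefore $(0.4609-0.3477a)|\beta|\le(0.4925+a)b$. By \eqref{budget},
\begin{equation}\label{beta}
|\beta|\le1.581\,b .
\end{equation}

\textbf{Step 3: The second moment.} Let $P=\frac12(3z^2-1)$. Then $P\ge-\frac12$, $\int P=0$ and $\int P^2=\frac15$. Expanding $\int P|u|^2=0$ gives
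\[
I_2:=\int P|v|^2=-2\int Pv\cdot r_e-\int P|r_e|^2-2\beta\int Pn\cdot r_o-\int P|r_o|^2 .
\]
From $\int Pz^2=\frac2{15}$ and $\int P^2z^2=\frac{11}{105}$ we get
\[
I_2=\tfrac{322}{1765}>0.1824,\qquad\|Pv\|^2=\tfrac{89}{353},\qquad\sqrt{\|Pv\|^2-I_2^2}<0.468 .
\]
We now use $r_e\perp v$, then \eqref{beta}, and then \eqref{budget} in the form $b^2\le\frac4{55}-\frac{69}{22}a^2$. This yields
\begin{align*}
I_2&\le0.936\,a+\tfrac12a^2+\tfrac2{\sqrt5}|\beta|b+\tfrac12b^2\\
&\le0.936\,a+\tfrac12a^2+1.915\,b^2\\
&\le0.1393+0.936\,a-5.5\,a^2<0.1792 .
\end{align*}
This contradicts $I_2>0.1824$.
\end{proof}

\begin{proposition}\label{lower}
For every $\kappa>0$, $\min E_\kappa<\frac15+\frac8{15}\kappa$.
\end{proposition}

\begin{proof}
Take $u=\sin\Phi\,e_r+\cos\Phi\,e_3$ with $\Phi=\frac12sz$. Then
\[
\int|\nabla u|^2=\int\Phi'^2+\frac{\sin^2\Phi}{s^2}<\int\Phi\,\mathcal D\Phi=\frac15 .
\]
Moreover,
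\begin{align*}
1-(u\cdot x)^2&=s^2-sz\sin2\Phi+(z^2-s^2)\sin^2\Phi\\
&\le s^2-s^2z^2+\tfrac14(z^2-s^2)s^2z^2+\bigl(\tfrac16+\tfrac1{48}\bigr)s^4z^4 .
\end{align*}
The right side has integral $\frac23-\frac2{15}-\frac1{210}+\frac1{210}=\frac8{15}$.
\end{proof}

\section{A Poincar\'e inequality under a center-of-mass condition}\label{poincare}

For $k\ge0$, define
\[
M_k[\psi]:=\int|\nabla\psi|^2+kz^2|\psi|^2-k(\psi\cdot x)^2 .
\]

\begin{proposition}\label{key}
Let $0\le k<\frac{51}{20}$. If $\psi\in H^1(\Sp;\R^3)$ is nonzero and $\int\psi=0$, then $M_k[\psi]>0$.
\end{proposition}

\begin{proof}
The form is affine in $k$, and $M_0[\psi]>0$. So it suffices to show that $M_k[\psi]\ge0$ for $k=\frac{51}{20}$.

The form is invariant under $\psi\mapsto\psi(-\,\cdot)$ and under rotations about $e_3$. It therefore splits into three parts: the even part of $\psi$, the axially symmetric odd part, and the remaining odd part. We treat them separately.

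An even field of mean zero contains only spherical harmonics of degree at least two. For such a field, $M_k[\psi]\ge(6-k)\|\psi\|^2$.

An odd field with no axially symmetric part is orthogonal to $n$. For $k\le4$, both roots of $\chi_2$ are nonnegative. Hence Lemma \ref{spec} gives $M_k[\psi]\ge H_k[\psi]\ge0$.

It remains to treat odd axially symmetric fields, which we may take to be polynomial by density. Write $\psi=fe_r+\zeta e_\varphi+\eta e_3$. Here $f/s$ and $\eta/z$ are even polynomials in $z$. The term $\zeta e_\varphi$ decouples and contributes a nonnegative amount, so
\begin{equation}\label{system}
M_k[\psi]\ge\int f\,\mathcal Df+|\nabla\eta|^2+k(2z^2-1)f^2-2ksz\,f\eta .
\end{equation}
Introduce
\[
p=s(1-\sigma z^2),\qquad q=\frac k{12}z(3-z^2),\qquad\sigma=\frac k2-1=\frac{11}{40}.
\]
The quotients $f/p$ and $\eta/q$ are smooth. Integration by parts gives
\[
\int f\,\mathcal Df\ge\int\frac{\mathcal Dp}pf^2,\qquad\int|\nabla\eta|^2\ge\int\frac{-\Delta q}q\eta^2 .
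\]
Since $zq\ge0$, we also have
\[
2sz\,f\eta\le sz\frac qpf^2+sz\frac pq\eta^2 .
\]
Inserting these three inequalities into \eqref{system}, we obtain
\[
M_k[\psi]\ge\int\frac{\mathcal Dp+k(2z^2-1)p-kszq}p\,f^2+\int\frac{-\Delta q-kszp}q\,\eta^2 .
\]
Now $\mathcal Ds=2s$, $\mathcal D(sz^2)=s(12z^2-2)$ and $-\Delta q=kzs^2$. Hence
\[
-\Delta q-kszp=k\sigma s^2z^3
\]
and
\begin{align*}
\mathcal Dp+k(2z^2-1)p-kszq
&=sz^2\Bigl(2k+k\sigma-12\sigma-\frac{k^2}4-\Bigl(2k\sigma-\frac{k^2}{12}\Bigr)z^2\Bigr)\\
&=sz^2\,\frac{1401-1377z^2}{1600}.
\end{align*}
Both integrands are therefore nonnegative.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{transition}]
The function $e(\kappa)=\min E_\kappa$ is nondecreasing and $1$-Lipschitz, and $e(\kappa)\le2$. Let $\kappa_c$ be the least $\kappa$ with $e(\kappa)=2$. Propositions \ref{upper} and \ref{lower} give $\frac{27}8<\kappa_c\le\frac{217}{60}$.

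If $\kappa>\kappa_c$, then
\[
E_\kappa(u)\ge2+(\kappa-\kappa_c)\int\bigl(1-(u\cdot x)^2\bigr).
\]
So a minimizer satisfies $|u\cdot x|=1$ almost everywhere. As $u\cdot x\in H^1$, this means $u=\pm n$, which proves (1).

If $\kappa<\kappa_c$, a minimizer has $\int|\nabla u|^2<2$. Thus (2) follows from \eqref{deg}.

To prove (3), take minimizers $u_j$ for a sequence $\kappa_j\uparrow\kappa_c$. Along a subsequence, they converge weakly in $H^1$ and strongly in $L^2$ to a map $u$ with $E_{\kappa_c}(u)\le\lim e(\kappa_j)=2$. Hence $u$ is a minimizer and the Dirichlet integrals converge. The convergence is then strong in $H^1$, so $\deg u=0$.

Finally, (3) and Proposition \ref{upper} show that $\kappa_c\ne\frac{217}{60}$.
\end{proof}

Now fix $0<\kappa\le4$. Let $m=m_\kappa$, let $\lambda$ be its multiplier in \eqref{EL}, and let $h=m\cdot e_3=\cos\Theta$. Set
\[
L[\phi]:=H_\kappa[\phi]-\int\lambda|\phi|^2 .
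\]
By \eqref{EL}, $m$ lies in the kernel of $L$. Consequently
\begin{equation}\label{diff}
E_\kappa(u)-E_\kappa(m)=L[u]=L[u-\alpha m]\qquad\text{whenever }|u|=1\text{ and }\alpha\in\R .
\end{equation}

\begin{lemma}\label{hardy}
If $0<w_0\le\min h^2$, then $L[h\psi]\ge w_0M_{\kappa/w_0}[\psi]$ for all $\psi\in H^1(\Sp;\R^3)$.
\end{lemma}

\begin{proof}
The third component of \eqref{EL} is $-\Delta h-\lambda h=\kappa(m\cdot x)z$. Integrating by parts, we find
\begin{equation}\label{factor}
L[h\psi]=\int h^2|\nabla\psi|^2+\kappa h(m\cdot x)z\,|\psi|^2-\kappa h^2(\psi\cdot x)^2 .
\end{equation}
On the upper hemisphere we have $0\le\Theta\le\theta$, so
\[
h(m\cdot x)z=z\cos\Theta\cos(\theta-\Theta)=\frac z2\bigl(\cos\theta+\cos(\theta-2\Theta)\bigr)\ge z^2 .
\]
The same bound holds on the lower hemisphere by symmetry. The lemma follows from $w_0\le h^2\le1$.
\end{proof}

\begin{lemma}\label{center}
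For every $u\in H^1(\Sp;\Sp)$ there are $R\in SO(3)$ and $\alpha\in\R$ such that
\[
u^R=\alpha m+h\psi,\qquad\int\psi=0 .
\]
\end{lemma}

\begin{proof}
Write $h=h_0(z)$, and for $e\in\Sp$ define
\[
F(e)=\int\frac{u(x)}{h_0(x\cdot e)}\,dw(x).
\]
The continuous tangent field $F(e)-(F(e)\cdot e)e$ has a zero on $\Sp$. At such a zero, $F(e)=\alpha e$ for some $\alpha\in\R$. Choose $R$ with $Re=e_3$. Then $\int u^R/h=\alpha e_3$. Since $\int m/h=e_3$, the field $\psi=(u^R-\alpha m)/h$ has mean zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$, $\alpha$ and $\psi$ be as in Lemma \ref{center}. By \eqref{hbound} we may take $w_0=0.945$, and then $\kappa/w_0<2.54<\frac{51}{20}$. Equation \eqref{diff}, Lemma \ref{hardy} and Proposition \ref{key} give
\[
E_\kappa(u)-E_\kappa(m)=L[h\psi]\ge w_0M_{\kappa/w_0}[\psi]\ge0 .
\]
Equality forces $\psi=0$, and hence $u^R=\pm m$. The rotation by $\pi$ about $e_1$ takes $m$ to $-m$, so $u$ is a rotation of $m$. The converse follows from the invariance of $E_\kappa$.
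\end{proof}

\begin{proof}[Proof of Theorem \ref{even}(1)]
If $u$ is even, then the field $\psi$ in Lemma \ref{center} is even and has mean zero. Thus $\int|\nabla\psi|^2\ge6\|\psi\|^2$. Taking $w_0=0.77$ in Lemma \ref{hardy}, we get
\[
E_\kappa(u)-E_\kappa(m)\ge(6w_0-\kappa)\|\psi\|^2\ge0.62\,\|\psi\|^2 .
\]
The equality case is the same as before.
\end{proof}

\appendix
\section{Stability of the onion state}\label{stab}

\begin{proof}[Proof of Theorem \ref{even}(2)]
By \eqref{diff}, the second variation in a tangent direction $\phi$ is $2L[\phi]$. An axially symmetric tangent field has the form
\[
\phi=\xi(\cos\Theta\,e_r-\sin\Theta\,e_3)+\zeta e_\varphi .
\]
With $\vartheta=\theta-\Theta$, we have
\[
L[\phi]=\int\xi\,J\xi+L[\zeta e_\varphi],\qquad J:=-\Delta+\frac{\cos2\Theta}{s^2}+\kappa\cos2\vartheta .
\]
Since $e_\varphi\cdot x=0$, formula \eqref{factor} shows that $L[\zeta e_\varphi]>0$ unless $\zeta=0$.

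To handle $J$, multiply the equation in \eqref{ODE} by $s^2$ and apply the conformal vector field $s\partial_\theta$. This gives
\[
J(s\Theta')=\kappa(z\sin2\vartheta+s\cos2\vartheta).
\]
A direct computation gives
\[
Js=2s-\frac{2\sin^2\Theta}s+\kappa s\cos2\vartheta .
\]
Put $\xi_0=s(2-\Theta')$. Using $s\sin(\theta-2\Theta)=\sin^2\vartheta-\sin^2\Theta$, we obtain
\[
s\,J\xi_0=(4-\kappa)(s^2-\sin^2\Theta)+\kappa(s^2-\sin^2\vartheta).
\]
The right side is positive on $(0,\frac\pi2)$, because $0<\Theta\le\theta$ there. On the same interval, \eqref{ODE} and \eqref{barrier} give
\[
(s\Theta')'\le\frac\Theta s\le\frac{17}{16}z,
\]
so $\Theta'\le\frac{17}{16}$. Both $\xi_0$ and $J\xi_0$ are symmetric about the equator. Hence $\xi_0/s$ is positive on $\Sp$, and $J\xi_0>0$ almost everywhere. It follows that, for $\xi\ne0$,
\[
\int\xi\,J\xi=\int\xi_0^2\Bigl|\nabla\frac\xi{\xi_0}\Bigr|^2+\int\frac{J\xi_0}{\xi_0}\,\xi^2>0 .\qedhere
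\]
\end{proof}

\end{document}
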